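\documentclass[12pt]{article}
\usepackage[height=8.85in,width=6.45in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\def\dd{{\rm d}}
\def\ii{{\mathsf i}}
\def\bC{{\mathbb C}}\def\bH{{\mathbb H}}\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}\def\bZ{{\mathbb Z}}
\def\sM{{\mathsf M}}\def\sT{{\mathsf T}}\def\sU{{\mathsf U}}
\def\sW{{\mathsf W}}\def\sX{{\mathsf X}}
\def\cF{{\cal F}}\def\cL{{\cal L}}\def\cM{{\cal M}}
\def\cP{{\cal P}}\def\cQ{{\cal Q}}
\def\fa{{\mathfrak a}}
\def\SL{\mathrm{SL}}

\begin{document}

\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\large\bfseries 7-branes and the Picard Group in Type 0B String Theory}
\vskip 1cm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\noindent
Type 0B string theory is expected to have a $\Gamma_0(2)$ self-duality on its
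$Q$-symmetric branch. How this group acts on the $Q$-odd fields has remained
open, and with it the status of most 7-brane backgrounds. We determine its
action on the gauge fields from flux quantization and gauge invariance.
Allowing any number of additional $Q$-odd 2-forms that are gapped at weak
coupling, we show that the possible gauge sectors are labeled by one integer
$n\geq0$, and that the dualities of the $Q$-symmetric branch which extend to
them form $\Gamma_0(2n)$. The perturbative spectrum has $n=0$. With these
gauge fields alone, no transformation law makes the $\bZ_4$ 7-brane or a
compact background with varying holomorphic axio-dilaton consistent. The group
$\Gamma_0(2)$ selects $n=1$. This sector has one more 2-form, is the
complexification of the type IIB gauge sector, and is acted on by the Picard
group $\SL(2,\bZ[\ii])$. Together with the D7$^\pm$ monodromies, $\Gamma_0(2)$
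generates a subgroup of index six, whose Abelianization
$\bZ\times\bZ_4\times\bZ_2$ gives the 7-brane charges beyond the $Q$-symmetric
branch. We construct an invariant action that reduces to type 0B gravity at
weak coupling and in which every restricted Weierstrass model is a globally
defined solution. Whenever the axio-dilaton varies, the tachyon survives at
large volume.
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction and Summary}

\subsection{Overview}

String theories without spacetime supersymmetry are a natural place to look for
positive vacuum energy, but few tools reach their strong-coupling regime.
Masses and tensions are not protected. Discrete data, such as charge lattices
and topological couplings, are still rigid, and any proposed duality has to
respect them.

Type 0B string theory~\cite{DH,SW} is a good test case. Bergman and Gaberdiel
conjectured that it has an S-duality~\cite{BG}, and Craps and Roose pointed out
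puzzles that this raises for strings and 5-branes~\cite{CR}. More recently,
Baykara, Dudas, and Vafa argued for a $\Gamma_0(2)$ duality on the
$Q$-symmetric branch, where the fields odd under $Q=(-1)^{G_{\rm L}}$
vanish~\cite{BDV}. Away from this branch they conjectured an $\SL(2,\bZ)$
action in which the tachyon is encoded by points on a torus. Cribiori,
Makridou, and Raucci formulated this in terms of a marked elliptic
curve~\cite{CMR}.

Kan, Kawahira, and Wada used $\Gamma_0(2)$ to study 7-branes~\cite{KKW}. They
found charges in $\Gamma_0(2)^{\rm ab}\cong\bZ\times\bZ_4$ and realized them in
the restricted Weierstrass models
\begin{align}\label{eq:W}
y^2=x\left(x^2+a(z)x+b(z)\right),\qquad \deg a\leq4,\quad \deg b\leq8 .
\end{align}
They also stressed that a background is consistent only if its monodromies act
on all fields. Taking the two $Q$-odd scalars to be neutral, they showed that
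the linearized equations of these scalars are well defined for the local
D7-brane and for the model $a=0$, which contains eight $\bZ_4$ 7-branes, but
not for the generic model. They left open the transformation law of the $Q$-odd
fields, and whether some law rescues the generic model.

We address both questions by turning to the gauge fields. We have three
results.

First, we classify the gauge sectors on which the duality could act. We allow
any finite number of extra $Q$-odd 2-forms that are gapped at weak coupling,
while keeping the 4-forms and the $Q$-even 2-forms unchanged. Up to decoupled
fields, there is exactly one such sector for each integer $n\geq0$, and
\begin{align}
\sM\in\SL(2,\bR)\ \text{extends to the $n$-th sector}
\quad\Longleftrightarrow\quad \sM\in\Gamma_0(2n)
\end{align}
(Theorem~\ref{thm:main}). The perturbative theory has $n=0$, so only upper
triangular monodromies act on it. This excludes the generic model for every
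transformation law, and it excludes the $\bZ_4$ background as well. The largest
possible group is $\Gamma_0(2)$, which is thus recovered in ten dimensions. It
is attained by a unique sector, with a single extra 2-form $\tilde B$ and the
Bianchi identity
\begin{align}\label{eq:introBI}
\dd(F_5+\ii\tilde F_5)=(H+\ii\tilde H)\wedge(F+\ii\tilde F).
\end{align}
Its flux lattice is preserved by the Picard group $\SL(2,\bZ[\ii])$, and
$\Gamma_0(2)$ is the subgroup that commutes with $Q$.

Second, we extend the 7-brane charges beyond the $Q$-symmetric branch. The group
$G$ generated by $\Gamma_0(2)$ and the D7$^\pm$ monodromies has index six in the
Picard group. The resulting field space of the dilaton and the two axions has
finite volume and two cusps, and
\begin{align}
G^{\rm ab}\cong\bZ\times\bZ_4\times\bZ_2
\end{align}
(Theorems~\ref{thm:group} and~\ref{thm:charge}). The $\bZ_4$ 7-brane keeps a
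charge of order four, whereas the integer charge of Ref.~\cite{KKW} survives
only as torsion.

Third, we construct a $G$-invariant action that agrees with type 0B gravity at
weak coupling, up to the massive field $\tilde B$. Every model~\eqref{eq:W}
solves its equations, and the nonlinear equations of all fields are globally
defined on it (Theorem~\ref{thm:sol}). We also show that every such model with
varying axio-dilaton is tachyonic at large volume, whatever the tachyon
couplings are at strong coupling (Theorem~\ref{thm:tach}).

The first two results are kinematical and hold at any coupling, within the class
of gauge sectors just described. The action is an existence proof and is not
derived from string amplitudes. We do not prove that $\Gamma_0(2)$ is an exact
duality, and we do not derive the dynamics that makes $\tilde B$ massless.

\subsection{Organization of the paper}

\begin{itemize}
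\item Section~\ref{sec:review} recalls the fluxes of type IIB and type 0B string
theory and introduces a complex notation for the latter.
\item Section~\ref{sec:odd} classifies the gauge sectors and derives the
transformation law of the $Q$-odd fields.
\item Section~\ref{sec:charge} determines the group $G$ and the 7-brane charges.
\item Section~\ref{sec:gravity} treats the gravity solutions, first with the
tree-level action and then with the invariant one.
\item Section~\ref{sec:disc} discusses the interpretation and the remaining
questions.
\item Appendix~\ref{app} constructs a fundamental domain of $G$.
\end{itemize}

\section{Review of Fluxes and Self-Duality}\label{sec:review}

\subsection{Fluxes in Type IIB Superstring Theory}

Let $H=\dd B$ and $F=\dd C^{(2)}$ be the closed 3-forms, normalized to have
integer periods. The self-dual 5-form obeys $\dd F_5=H\wedge F$. With
$\tau=C+\ii\tau_2$ and $\tau_2=e^{-\phi}$, the classical symmetry $\SL(2,\bR)$
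acts by
\begin{align}\label{eq:IIB}
\tau\mapsto\frac{a\tau+b}{c\tau+d},\qquad
\begin{pmatrix}F\\H\end{pmatrix}\mapsto\sM\begin{pmatrix}F\\H\end{pmatrix},
\qquad \sM=\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\end{align}
The Bianchi identity is invariant because $\det\sM=1$, and flux quantization
leaves the subgroup $\SL(2,\bZ)$~\cite{HT}. We will apply the same reasoning to
type 0B string theory.

We write $\Gamma_0(N)$ for the subgroup of $\SL(2,\bZ)$ with $c\in N\bZ$, and
set
\begin{align}
\sT=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sX=\begin{pmatrix}1&-1\\2&-1\end{pmatrix}.
\end{align}
Then $\Gamma_0(0)=\{\pm\sT^k\}$, while $\Gamma_0(2)$ is generated by $\sT$ and
$\sX$. The element $\sX$ satisfies $\sX^2=-1$ and fixes $\tau=(1+\ii)/2$.

\subsection{Fluxes in Type 0B String Theory}

Type 0B string theory has a tachyon $T$, one NSNS 3-form $H$, and two copies of
the RR fields~\cite{KT,MO}. We use axions $\chi^\pm$ of period one, closed
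3-forms $F^\pm$ with integer periods, and 5-forms obeying
\begin{align}\label{eq:BI}
\dd F_5^\pm=H\wedge F^\pm,\qquad F_5^-=f(T)*F_5^+ .
\end{align}
Here $f(T)f(-T)=1$ and $f(0)=1$. The symmetry $Q$ exchanges the labels $\pm$ and
reverses the sign of $T$. The D3$^+$- and D3$^-$-branes are electric-magnetic
duals, and their charges span the lattice $\Gamma^{1,1}$~\cite{KT,BV}.

The tree-level Lagrangian~\cite{KT,MO}, in the Einstein frame and without its
Chern--Simons term, is
\begin{align}\label{eq:tree}
\cL_{\rm tree}={}&R-\frac{(\partial\tau_2)^2}{2\tau_2^2}-\frac{\tau_2}{2}|H|^2
-\frac12(\partial T)^2-\frac{V(T)}{\sqrt{\tau_2}}-\frac14f(T)|F_5^+|^2\notag\\
&-\frac14\sum_\pm f(\pm T)\left(\frac{(\partial\chi^\pm)^2}{\tau_2^2}
+\frac{|F^\pm-\chi^\pm H|^2}{\tau_2}\right).
\end{align}
The potential $V=\frac12m^2T^2+\cdots$ is even, with $m^2=-2/\alpha'$. The
common normalization of the RR terms has been absorbed by a shift of the
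dilaton.

We split each RR field into $Q$-even and $Q$-odd parts: $\chi^\pm=C\pm\tilde C$,
$F^\pm=F\pm\tilde F$, and $F_5^\pm=F_5\pm\tilde F_5$. On the $Q$-symmetric
branch the equations are those of type IIB supergravity, and the group
$\Gamma_0(2)$ of Refs.~\cite{BDV,KKW} acts by~\eqref{eq:IIB}.

It is useful to combine the two parts into complex fields. Let
\begin{align}
\lambda=\frac{1+\ii}{2},\qquad
\fa=\bZ\lambda+\bZ\bar\lambda=\lambda\,\bZ[\ii],
\end{align}
and define
\begin{align}
w=C+\ii\tilde C=\lambda\chi^++\bar\lambda\chi^-,\qquad
\bm F=F+\ii\tilde F=\lambda F^++\bar\lambda F^- .
\end{align}
Then $Q$ is complex conjugation, and the periods of $(\bm F,H)$ lie in the rank
three lattice
\begin{align}
\Lambda_0=\fa\oplus\bZ\subset\bC^2 .
\end{align}
At $T=0$, the dilaton and the axions in~\eqref{eq:tree} parametrize hyperbolic
three-space $\bH^3$, with metric
\begin{align}\label{eq:H3}
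\frac{|\dd w|^2+\dd\tau_2^2}{\tau_2^2}.
\end{align}
The upper half-plane of $\tau$ is the totally geodesic plane $\tilde C=0$.

\section{Self-Duality in the \texorpdfstring{$Q$}{Q}-odd Sector}\label{sec:odd}

\subsection{Extensions of the Gauge Sector}\label{sec:def}

At strong coupling the theory may have massless gauge fields that are absent in
perturbation theory. Consider a phase with the same 4-forms as above and with
closed 3-forms $\cF^i$ whose periods lie in a lattice $\Lambda$ of finite rank.
The Bianchi identities are
\begin{align}\label{eq:genBI}
\dd F_5^\pm=\omega^\pm,\qquad
\omega^\pm=\tfrac12\,\omega^\pm_{ij}\,\cF^i\wedge\cF^j .
\end{align}
Since 3-forms anticommute, we regard the $\cF^i$ as linear coordinates on
$\Lambda\otimes\bR$, and $\omega^\pm$ as alternating bilinear forms. These data
satisfy three conditions.

\begin{itemize}
\item[(C1)] \emph{Charge quantization.} The forms $\omega^\pm$ are integer
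valued on $\Lambda$. Indeed, fluxes $u,v\in\Lambda$ on the two factors of
$S^3\times S^3$ induce the 3-brane charges $\omega^\pm(u,v)$.

\item[(C2)] \emph{Gauge invariance.} We have $\omega^+\wedge\omega^-=0$ as an
alternating 4-linear form. The Chern--Simons term responsible
for~\eqref{eq:genBI} is the integral of $F_5^+\wedge\omega^-$ over a bounding
eleven-manifold. It defines a ten-dimensional theory only if the integrand is
closed. Otherwise $\omega^+\wedge\omega^-$ is an uncanceled anomaly polynomial
of the Green--Schwarz type~\cite{GS}.

\item[(C3)] \emph{Quantum symmetry.} $Q$ is an involution of $\Lambda$ that
exchanges $\omega^+$ and $\omega^-$.
\end{itemize}

We call $(\Lambda,\omega^\pm,Q)$ an \emph{extension} of the type 0B gauge sector
if it also satisfies the following two conditions.

\begin{itemize}
\item[(C4)] The $Q$-even subspace of $\Lambda\otimes\bR$ is two-dimensional.
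This is the statement that the $Q$-even 2-forms are those supplied by M-theory
on a torus.

\item[(C5)] There is a $Q$-invariant sublattice $\Lambda'\subset\Lambda$ and a
$Q$-equivariant surjection $p:\Lambda'\to\Lambda_0$ such that
$\omega^\pm|_{\Lambda'}=p^*(H\wedge F^\pm)$.
\end{itemize}

Condition (C5) says that gapping the extra fields gives back the perturbative
theory. Higgsing a 2-form forces its flux to vanish and selects a sublattice.
Confining a 2-form screens its flux and produces a quotient.

A symmetry may look complicated when written in terms of fields. It nevertheless
acts linearly on the 5-brane charges, which form $\Lambda$. It also acts on the
3-brane charges by an isometry of $\Gamma^{1,1}$, and it respects the induced
charges in (C1). We therefore define a \emph{duality} to be an automorphism $g$
of $\Lambda$ such that
\begin{align}\label{eq:dual}
(g^*\omega^+,g^*\omega^-)=\pm(\omega^+,\omega^-)\quad\text{or}\quad
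\pm(\omega^-,\omega^+).
\end{align}
We say that $g$ \emph{lifts} $\sM\in\SL(2,\bR)$ if it acts on the $Q$-even
fluxes as in~\eqref{eq:IIB}. The existence of a lift is necessary for $\sM$ to
be an allowed monodromy. Only integers enter this condition, so it is unaffected
by corrections in $\alpha'$ or in the string coupling, and by massive fields.

\subsection{Classification}

For each integer $n\geq0$, consider the following lattice in $\bC^2$, whose
coordinates we call $(\bm F,\bm H)$:
\begin{align}\label{eq:Ln}
\Lambda_n=\fa\oplus(\bZ+\ii n\bZ),\qquad
\lambda\omega^++\bar\lambda\omega^-=\bm H\wedge\bm F,\qquad
Q=\text{complex conjugation}.
\end{align}
For $n=0$ this is the perturbative gauge sector. We call a flux \emph{decoupled}
if it lies in the kernel of both $\omega^+$ and $\omega^-$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] Each $\Lambda_n$ is an extension. Every extension, modulo its
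decoupled fluxes, is $\Lambda_n$ for a unique $n\geq0$.
\item[(ii)] If $\sM\in\SL(2,\bR)$ lifts to an extension with invariant $n$, then
$\sM\in\Gamma_0(2n)$. Conversely, every $\sM\in\Gamma_0(2n)$ lifts to
$\Lambda_n$.
\item[(iii)] On $\Lambda_n$, the only lifts of $\sM$ are the complex linear map
$\sM$ and its product with $Q$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\omega^\pm=\omega\pm\tilde\omega$ and
$\Omega=\omega+\ii\tilde\omega=\lambda\omega^++\bar\lambda\omega^-$. Condition
(C1) says that $\Omega$ takes values in $\fa$. Condition (C2) says that the real
part of $\Omega\wedge\Omega$ vanishes, and (C3) that $Q^*\Omega=\bar\Omega$. The
data~\eqref{eq:Ln} satisfy all three. They also satisfy (C4), and (C5) holds
with $\Lambda'=\Lambda_0$.

Now take any extension, and decompose $\Lambda\otimes\bR=V_+\oplus V_-$ under
$Q$. By (C4) and (C5), $V_+$ is contained in $\Lambda'\otimes\bR$, and $p$
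identifies it with the plane of perturbative $Q$-even fluxes. We extend the
coordinates $F,H$ of this plane by zero on $V_-$. Since $\omega$ is even and
$\tilde\omega$ is odd,
\begin{align}
\omega=H\wedge F+\sigma,\qquad
\tilde\omega=H\wedge\tilde F+\tilde H\wedge F,
\end{align}
for a unique alternating form $\sigma$ on $V_-$ and unique linear forms
$\tilde F,\tilde H$ on $V_-$. Condition (C2) becomes
\begin{align}
0=\omega\wedge\omega-\tilde\omega\wedge\tilde\omega
=2H\wedge F\wedge\left(\sigma+\tilde H\wedge\tilde F\right)+\sigma\wedge\sigma .
\end{align}
The two terms have different degrees along $V_+$ and vanish separately. Hence
$\sigma=-\tilde H\wedge\tilde F$, which means
\begin{align}
\Omega=\bm H\wedge\bm F,\qquad
\bm H:=H+\ii\tilde H,\quad \bm F:=F+\ii\tilde F .
\end{align}

Let $\pi=(\bm F,\bm H):\Lambda\to\bC^2$. On $\Lambda'$, condition (C5) gives
$\tilde H=0$ and identifies $\tilde F$ with the perturbative $Q$-odd flux. Thus
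$\pi(\Lambda')=\Lambda_0$. Since $\Lambda_0$ spans $\bC^2$ over $\bC$, the
kernel of $\pi$ consists exactly of the decoupled fluxes.

Pair an arbitrary $v\in\Lambda$ with preimages of $(0,1)$ and $(\lambda,0)$.
Condition (C1) gives $\bm F(v)\in\fa$ and $\lambda\bm H(v)\in\fa$, that is,
$\bm H(v)\in\bZ[\ii]$. Therefore
\begin{align}
\Lambda_0\subset\pi(\Lambda)\subset\Lambda_1 .
\end{align}
As $\Lambda_1/\Lambda_0\cong\bZ$, we have $\pi(\Lambda)=\Lambda_n$ for a unique
$n\geq0$. This proves (i).

Next let $g$ lift $\sM$. It preserves the decoupled fluxes and so acts on
$\Lambda_n$. By~\eqref{eq:dual}, $g^*\Omega$ is $\pm\Omega$ or $\pm\bar\Omega$.
On $V_+=\bR^2$ the form $\Omega$ is real and invariant under $\sM$, so the sign
is positive. After multiplying $g$ by $Q$ if necessary, we have
$g^*\Omega=\Omega$. For $v\in\Lambda_n$ and $r\in\bR^2$ it follows that
\begin{align}\label{eq:rigid}
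\Omega(gv,\sM r)=\Omega(gv,gr)=\Omega(v,r)=\Omega(\sM v,\sM r).
\end{align}
The vectors $\sM r$ span $\bC^2$, so $gv=\sM v$. This proves (iii).

It remains to find when $\sM$ preserves $\Lambda_n$. The vector $\sM(0,1)=(b,d)$
lies in $\Lambda_n$ if and only if $b,d\in\bZ$. The vector
\begin{align}
\sM(\lambda,0)=\left(a\lambda,\ \frac c2+\ii\,\frac c2\right)
\end{align}
lies in $\Lambda_n$ if and only if $a\in\bZ$ and $c\in2n\bZ$. Under these
conditions the remaining generators $(\bar\lambda,0)$ and $(0,\ii n)$ are also
mapped into $\Lambda_n$, and the same holds for $\sM^{-1}$. This proves (ii).
\end{proof}

The case $n=0$ decides which backgrounds are compatible with the perturbative
spectrum.

\begin{cor}\label{cor}
If the massless gauge fields are those of perturbative type 0B string theory,
every monodromy of a $Q$-symmetric background is of the form $\pm\sT^k$,
whatever the transformation law of the $Q$-odd fields. This excludes the $\bZ_4$
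7-brane and every model~\eqref{eq:W} with non-constant $\tau$.
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:main}(ii). The monodromy of the $\bZ_4$
7-brane is conjugate to $\sX^{-1}$~\cite{KKW} and has trace zero, so it is not
of this form. If all monodromies of a model~\eqref{eq:W} are of this form, then
$e^{2\pi\ii\tau}$ is a bounded, single-valued holomorphic function on a sphere
with finitely many punctures. It is therefore constant.
\end{proof}

The obstruction comes from $\dd\tilde F_5=H\wedge\tilde F$, which singles out
$H$ within the doublet $(F,H)$. This is a cubic coupling of form fields, so it
does not appear in the linearized scalar equations examined in Ref.~\cite{KKW}.

\subsection{Transformation Law}

By Theorem~\ref{thm:main}, $\Gamma_0(2)$ acts only for $n=1$. There is then
exactly one extra coupled 2-form $\tilde B$, with $\tilde H=\dd\tilde B$, and
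the Bianchi identity is~\eqref{eq:introBI}.\footnote{Complexified type IIB
supergravity has been used to relate different real forms of that
theory~\cite{BHPRV}. Here the metric and the dilaton stay real, and the real and
imaginary parts of the gauge fields are both physical.}

A real linear map $g$ of $\bC^2$ that preserves $\Omega$ is complex linear,
because $\Omega(g(\ii u),gv)=\ii\,\Omega(u,v)=\Omega(\ii gu,gv)$. The dualities
of $\Lambda_1$ that fix both 5-forms therefore form the group
\begin{align}\label{eq:Picard}
\cP=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL(2,\bC)\ \middle|\
a,d\in\bZ[\ii],\ \ b\in\lambda\bZ[\ii],\ \ c\in\lambda^{-1}\bZ[\ii]\right\}.
\end{align}
This is the Picard group $\SL(2,\bZ[\ii])$, conjugated by
${\rm diag}(\lambda,1)$. The elements that commute with $Q$ are the real ones.
Since $\lambda\bZ[\ii]\cap\bR=\bZ$ and $\lambda^{-1}\bZ[\ii]\cap\bR=2\bZ$, they
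form $\Gamma_0(2)$.

The group $\SL(2,\bC)$ also acts by isometries on the perturbative scalar
metric~\eqref{eq:H3}. Define
\begin{align}
\cM=\frac1{\tau_2}\begin{pmatrix}1&-w\\-\bar w&|w|^2+\tau_2^2\end{pmatrix},
\qquad Z=\begin{pmatrix}\bm F\\\bm H\end{pmatrix}.
\end{align}
The action is $Z\mapsto gZ$ and $\cM^{-1}\mapsto g\cM^{-1}g^\dagger$, or
explicitly
\begin{align}\label{eq:action}
w\mapsto\frac{(aw+b)\overline{(cw+d)}+a\bar c\,\tau_2^2}{|cw+d|^2+|c|^2\tau_2^2},
\qquad
\tau_2\mapsto\frac{\tau_2}{|cw+d|^2+|c|^2\tau_2^2}.
\end{align}
For $\sM\in\Gamma_0(2)$ we obtain the transformation law
\begin{align}\label{eq:law}
\tilde C\mapsto\frac{\tilde C}{|c\tau+d|^2+c^2\tilde C^2},\qquad
\begin{pmatrix}\tilde F\\\tilde H\end{pmatrix}\mapsto
\sM\begin{pmatrix}\tilde F\\\tilde H\end{pmatrix},\qquad
\tilde F_5\mapsto\tilde F_5 .
\end{align}
For the forms, this law is unique up to $Q$ by Theorem~\ref{thm:main}(iii). For
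$\tilde C$, it is unique up to $Q$ among isometries of~\eqref{eq:H3}, since an
isometry of $\bH^3$ that fixes a plane pointwise is the identity or the
reflection in that plane.

\section{Charges of 7-branes}\label{sec:charge}

\subsection{The Duality Group}

The D7$^\pm$-branes have the monodromies $\chi^\pm\mapsto\chi^\pm+1$,
$F^\pm\mapsto F^\pm+H$. The argument of~\eqref{eq:rigid}, with $\Lambda_0$ in
place of $\bR^2$, shows that they extend to $\Lambda_1$ in only one way:
\begin{align}
\sU_+=\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad
\sU_-=\begin{pmatrix}1&\bar\lambda\\0&1\end{pmatrix},\qquad \sU_+\sU_-=\sT .
\end{align}
The D7-brane of the $Q$-symmetric branch is thus a D7$^+$--D7$^-$ pair. The
smallest duality group that contains $\Gamma_0(2)$ and both axion shifts is
\begin{align}
G=\langle\sU_+,\sU_-,\sX\rangle\subset\cP .
\end{align}
It is normalized by $Q$, which exchanges $\sU_\pm$ and fixes $\sX$.

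\begin{thm}\label{thm:group}
The group $G$ has index six in $\cP$. A complete set of relations is
\begin{align}\label{eq:rel}
[\sU_+,\sU_-]=[\sU_\pm,\sX^2]=\sX^4=1,\qquad
\left(\sU_-^{-1}\sX\,\sU_+^{-1}\sX\right)^2=\sX^2 .
\end{align}
The quotient $G\backslash\bH^3$ has volume $2K$, where $K$ is Catalan's
constant. It has two cusps, represented by $w=\infty$ and $w=0$. The stabilizer
of $\infty$ is $G_\infty=\{\pm\sU_+^j\sU_-^k\}$.
\end{thm}

The proof is given in Appendix~\ref{app}. The two cusps are those of
$\Gamma_0(2)$, so the second axion introduces no new limit at infinite distance.

\subsection{Charges beyond the \texorpdfstring{$Q$}{Q}-symmetric Branch}

Following Ref.~\cite{KKW}, we define the universal charge of a 7-brane as the
image of its monodromy in the Abelianization. As in that work, we leave out the
symmetries that reverse the sign of $F_5$. The charges
$(\cQ^{\bZ},\cQ^{\bZ_4})$ defined there take the value $(1,0)$ on $\sT$ and
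$(0,1)$ on $\sX$.

\begin{thm}\label{thm:charge}
We have $G^{\rm ab}\cong\bZ\times\bZ_4\times\bZ_2$. A word in
$\sU_+,\sU_-,\sX$ with exponent sums $n_+,n_-,n_X$ has the charge
\begin{align}\label{eq:charge}
\cQ=\left(n_+-n_-,\ n_X-n_-,\ n_-\right).
\end{align}
For a monodromy in $\Gamma_0(2)$ this reduces to
\begin{align}\label{eq:restrict}
\cQ=\left(0,\ \cQ^{\bZ_4}-\cQ^{\bZ},\ \cQ^{\bZ}\right),
\end{align}
and the kernel of $\Gamma_0(2)^{\rm ab}\to G^{\rm ab}$ is generated by $(2,2)$.
If $Q$ is also allowed as a monodromy, the charge group is
$(G\rtimes\langle Q\rangle)^{\rm ab}\cong\bZ_8\times\bZ_2\times\bZ_2$.
\end{thm}

\begin{proof}
Let $u_\pm$ and $x$ be the classes of $\sU_\pm$ and $\sX$. The
relations~\eqref{eq:rel} become $4x=0$ and $2(2x-u_+-u_-)=2x$. In the basis
$u_+$, $x$, $s=u_++u_-+x$, they are equivalent to $4x=0$ and $2s=0$. This gives
the group, and $u_-=-u_+-x+s$ gives~\eqref{eq:charge}.

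For a word in $\sT$ and $\sX$ we have $n_+=n_-=\cQ^{\bZ}$ and
$n_X=\cQ^{\bZ_4}$ modulo four, which gives~\eqref{eq:restrict}. This vanishes
exactly when $\cQ^{\bZ}$ is even and congruent to $\cQ^{\bZ_4}$ modulo four.

Adjoining $Q$ adds a factor $\bZ_2$ and imposes $u_+=u_-$. Then $x=s-2u_+$, and
the relations become $8u_+=0$ and $2s=0$.
\end{proof}

The basic 7-branes have the following charges.
\begin{align}
\begin{array}{|c|c|c|}
\hline
\text{7-brane}&\text{monodromy}&\cQ\in\bZ\times\bZ_4\times\bZ_2\\
\hline
\text{D7}^+&\sU_+&(1,0,0)\\
\text{D7}^-&\sU_-&(-1,-1,1)\\
I_1\text{ fiber at }a^2=4b&\sT&(0,-1,1)\\
I_2\text{ fiber at }b=0&(\sX\sT)^{-1}&(0,0,1)\\
\bZ_4\text{ 7-brane}&\sX^{-1}&(0,-1,0)\\
\hline
\end{array}
\end{align}
The integer charge now counts D7$^+$-branes minus D7$^-$-branes, and it is
invisible on the $Q$-symmetric branch. On that branch, the two torsion charges
are measured by inserting the operators of Ref.~\cite{KKW}
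into~\eqref{eq:restrict}.

\section{Gravity Solution}\label{sec:gravity}

Each model~\eqref{eq:W} with discriminant $\Delta_W\not\equiv0$ defines a
holomorphic axio-dilaton $\tau(z)$ with monodromy in $\Gamma_0(2)$~\cite{KKW}.
Together with the metric
\begin{align}\label{eq:metric}
\dd s^2=\eta_{\mu\nu}\dd x^\mu\dd x^\nu
+L^2\,\tau_2\,|\eta(\tau)|^4\,|\Delta_W(z)|^{-1/6}\,\dd z\,\dd\bar z ,
\end{align}
it solves the equations of type IIB supergravity away from the
7-branes~\cite{GSVY,Vafa}. The constant $L$ sets the size of the base.

\subsection{7-brane Solutions in the Tree-level Theory}

We first settle the question of Ref.~\cite{KKW} in the form in which it was
posed, for the two $Q$-odd scalars alone. Their quadratic Lagrangian is
\begin{align}\label{eq:L2}
\cL_2=-\frac12\left[(\partial T)^2+\frac{m^2T^2}{\sqrt{\tau_2}}
+\frac{(\partial\tilde C)^2+2\alpha\,T\,\partial C\cdot\partial\tilde C
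+\beta\,T^2(\partial C)^2}{\tau_2^2}\right].
\end{align}
Ref.~\cite{KKW} has $(\alpha,\beta)=(\frac1{2\sqrt2},\frac14)$, while the
function $f=1+\sqrt2\,T+T^2+\cdots$ of Ref.~\cite{MO} gives $(\sqrt2,1)$. Our
results hold for any values of $\alpha$ and $\beta$.

Set $u=\tilde C/\tau_2$, $J=\dd C/\tau_2$, and $N=\dd\tau_2/\tau_2$. For
holomorphic $\tau$,
\begin{align}
J\cdot N=\nabla\cdot J=0,\qquad
J^2=N^2=-\nabla\cdot N=\varepsilon,\qquad
\varepsilon:=\frac{\partial_\mu\tau\,\partial^\mu\bar\tau}{2\tau_2^2}.
\end{align}
Using $\dd\tilde C/\tau_2=\dd u+uN$ and dropping a total derivative, we find
\begin{align}\label{eq:L2u}
-2\cL_2=(\partial T)^2+(\partial u)^2
+\left(\frac{m^2}{\sqrt{\tau_2}}+\beta\varepsilon\right)T^2
+2\varepsilon u^2+2\alpha\,T\,J\cdot\partial u .
\end{align}
The equation for $\Psi=(T,u)^{\mathsf t}$ is then $(D_\mu D^\mu-E)\Psi=0$, where
\begin{align}\label{eq:DE}
D=\nabla+\frac\alpha2\begin{pmatrix}0&-1\\1&0\end{pmatrix}J,\qquad
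E=\begin{pmatrix}m^2\tau_2^{-1/2}+\beta\varepsilon&0\\0&2\varepsilon\end{pmatrix}
-\frac{\alpha^2}{4}\,\varepsilon .
\end{align}

\begin{thm}\label{thm:scalar}
Let $\tau$ be holomorphic and non-constant on a disc, and let
$\sM\in\SL(2,\bR)$. Suppose that some smooth invertible matrix
$\mathcal R(z,\bar z)$ maps the local solutions $\Psi$ in the background $\tau$
to those in the background $\sM\cdot\tau$. Then $c=0$.
\end{thm}

\begin{proof}
Let $\mathcal O$ and $\mathcal O'$ be the two wave operators. They have the same
principal symbol, so $\mathcal R^{-1}\mathcal O'\mathcal R-\mathcal O$ has order
at most one. This difference annihilates all local solutions of
$\mathcal O\Psi=0$. The value and first derivatives of such a solution at a
point are arbitrary, so the difference vanishes.

An operator $D_\mu D^\mu-E$ determines $D$ through its first-order terms, and
hence determines $E$. Thus $E'=\mathcal RE\mathcal R^{-1}$, and the quantity
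\begin{align}
\operatorname{tr}E=\frac{m^2}{\sqrt{\tau_2}}
+\left(\beta+2-\frac{\alpha^2}{2}\right)\varepsilon
\end{align}
is the same in both backgrounds. Since $\varepsilon$ is invariant and
$m^2\neq0$, we get $|c\tau+d|=1$ on the disc. The image of $\tau$ is open, so
$c=0$.
\end{proof}

Hence no pointwise law makes the tree-level scalar equations well defined on the
generic model. This obstruction alone would not be decisive, because it can be
removed by exponentially small terms. The function
$\Delta^{\bZ}=\eta(2\tau)^{24}/\eta(\tau)^{24}$ is invariant under
$\Gamma_0(2)$, so the replacement
\begin{align}
\dd C\to\frac{1}{2\pi}\,\dd\arg\Delta^{\bZ},\qquad
\tau_2\to\frac1{4\pi}\log\left(1+|\Delta^{\bZ}|^{-2}\right)
\end{align}
makes~\eqref{eq:L2} invariant while changing it only at order
$e^{-2\pi\tau_2}$. Corollary~\ref{cor} cannot be evaded in this way.

\subsection{7-brane Solutions in the Duality-invariant Theory}

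We now construct an action for the gauge sector $\Lambda_1$. We take $T$, the
metric, and $F_5^+$ to be neutral under $G$. The Lagrangian
\begin{align}
\cL_0=R-\frac{|\partial w|^2+(\partial\tau_2)^2}{2\tau_2^2}
-\frac{|\bm F-w\bm H|^2}{2\tau_2}-\frac{\tau_2}{2}|\bm H|^2
-\frac12(\partial T)^2-\frac14f(T)|F_5^+|^2
\end{align}
is invariant under $\SL(2,\bC)$, since its 3-form terms equal
$-\frac12Z^\dagger\cM Z$.

Write $\bm F-w\bm H=\lambda\hat F^++\bar\lambda\hat F^-$ with $\hat F^\pm$ real.
We collect the remaining tachyon couplings of~\eqref{eq:tree}, together with a
mass term for $\tilde B$ in unitary gauge, in
\begin{align}
\ell=-\frac{V(T)}{\sqrt{\tau_2}}
-\frac14\sum_\pm\bigl(f(\pm T)-1\bigr)
\left(\frac{(\partial\chi^\pm)^2}{\tau_2^2}+\frac{|\hat F^\pm|^2}{\tau_2}\right)
-\frac{\mu^2}{2}\sqrt{\tau_2}\,|\tilde B|^2 .
\end{align}
This expression is invariant under $G_\infty$ and under $Q$. Choose
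$\frac12<t_0<t_1$ and a smooth function $0\leq\rho\leq1$ that vanishes for
$\tau_2\leq t_0$ and equals one for $\tau_2\geq t_1$. We define
\begin{align}\label{eq:S}
2\kappa^2S=\int\dd^{10}x\sqrt{-g}\,\Bigl[\cL_0
+\sum_{h\in G_\infty\backslash G}\bigl(\rho(\tau_2)\,\ell\bigr)\circ h\Bigr]
-\frac12\int_{Y_{11}}F_5^+\wedge\omega^- .
\end{align}
Here $\dd F_5^+=\omega^+$, the forms $\omega^\pm$ are given by~\eqref{eq:Ln},
and spacetime is the boundary of $Y_{11}$.

\begin{thm}\label{thm:sol}
\leavevmode
\begin{enumerate}
\item[(i)] The field equations of~\eqref{eq:S} are invariant under
$G\rtimes\langle Q\rangle$.
\item[(ii)] For $\tau_2\geq t_1$, the field $\tilde B$ has string-frame mass
$\mu$, and setting $\tilde B=0$ gives the tree-level action of type 0B string
theory.
\item[(iii)] Every model~\eqref{eq:W}, with the metric~\eqref{eq:metric} and all
other fields zero, is a solution away from the 7-branes. The nonlinear equations
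of all fields are globally defined on it.
\end{enumerate}
\end{thm}

\begin{proof}
The elements of $\cP$ with $c\in2\bZ[\ii]$ form a subgroup, which contains the
generators of $G$. Hence $|c|\geq2$ for every $h\in G$ outside $G_\infty$.
By~\eqref{eq:action}, the heights of a point and of its image under such an $h$
obey $\tau_2\tau_2'\leq|c|^{-2}\leq\frac14$. At most one term of the sum
in~\eqref{eq:S} is therefore nonzero at any point of $\bH^3$. For
$\tau_2\geq t_1$ the bracket equals $\cL_0+\ell$, which is $\cL_{\rm tree}$ at
$\tilde B=0$. The Chern--Simons term then reproduces~\eqref{eq:BI}, by the
variation computed next. This proves (ii).

Invariance under $G$ is manifest. For $Q$, note that the sum is invariant
because $Q$ normalizes $G$ and $G_\infty$. Only the 5-form terms remain to be
checked. Put $F_5^-=f(T)*F_5^+$, so that $F_5^+=f(-T)*F_5^-$. A general
variation of the potentials has the form
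\begin{align}
\delta\cF^i=\dd\,\delta A^i,\qquad
\delta F_5^+=\dd\,\delta C_4+\iota^+,\qquad
\iota^\pm:=\omega^\pm_{ij}\,\delta A^i\wedge\cF^j .
\end{align}
We have $\delta\omega^\pm=\dd\iota^\pm$, and (C2) gives
$\iota^+\wedge\omega^-+\omega^+\wedge\iota^-=0$. The 5-form terms therefore vary
by
\begin{align}
\frac12\int\left[\delta C_4\wedge\left(\dd F_5^--\omega^-\right)
-\iota^+\wedge F_5^--\iota^-\wedge F_5^+\right].
\end{align}
The 4-form equation is the image under $Q$ of the Bianchi identity, and the
sources of the 2-forms are symmetric under $Q$. The 5-form stress tensor is
unchanged by $(T,F_5^+)\to(-T,F_5^-)$. The source of $T$ is proportional to
$(\log f)'\,F_5^+\wedge F_5^-$, which is odd under $Q$ because $(\log f)'$ is
even. This proves (i).

For (iii), the form fields appear at least quadratically and can be set to zero.
The remaining Lagrangian is invariant under $(T,\tilde C)\to-(T,\tilde C)$, so
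$T=\tilde C=0$ solves the equations of these two fields. The sum
in~\eqref{eq:S} then vanishes, and the other equations are those of type IIB
supergravity. Finally, all transition functions lie in $\Gamma_0(2)\subset G$,
so the equations glue across the branch cuts by (i).
\end{proof}

The field $u=\tilde C/\tau_2$ is single-valued on these backgrounds,
by~\eqref{eq:action} and~\eqref{eq:law}. In the region where the sum
in~\eqref{eq:S} vanishes, it obeys $\nabla^2u=2\varepsilon u$, so its mass
squared is non-negative there.

The couplings of the tachyon at strong coupling are not fixed by symmetry, as
the freedom in $\rho$ shows. Its instability can be established without knowing
them.

\begin{thm}\label{thm:tach}
Consider a model~\eqref{eq:W} with non-constant $\tau$. Suppose that the
quadratic Lagrangian of the $Q$-odd scalars is~\eqref{eq:L2} for
$\tau_2\geq t_1$, and is any local two-derivative Lagrangian with positive
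kinetic terms elsewhere. Then the background is tachyonic for sufficiently large
$L$, and the number of negative modes is unbounded as $L\to\infty$.
\end{thm}

\begin{proof}
On the base, $\Delta^{\bZ}=(a^2-4b)/(2^8b)$~\cite{KKW}. This is a non-constant
rational function, so it has a zero. The only zero of $\Delta^{\bZ}$ on the
compactified modular curve is the cusp $\ii\infty$. There is therefore a disc,
free of 7-branes, on which $\tau_2>t_1$ in a suitable duality frame.

Take $u=0$ and let $T$ be supported in this disc. By~\eqref{eq:L2u}, the
quadratic form that gives the eight-dimensional masses is
\begin{align}
\int\dd\hat A\left[(\hat\partial T)^2+\beta\hat\varepsilon\,T^2\right]
-\frac{2L^2}{\alpha'}\int\dd\hat A\ \frac{T^2}{\sqrt{\tau_2}},
\end{align}
where hats refer to the base metric with $L=1$. The first term does not depend
on $L$. On any fixed finite-dimensional space of such functions, the form is
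thus negative definite for large $L$. The claim follows from the min-max
principle.
\end{proof}

The positive contribution of the axion gradient near a D7-brane, noticed in
Ref.~\cite{KKW}, therefore does not stabilize any of these models at large
volume.

\section{Discussions}\label{sec:disc}

Corollary~\ref{cor} bears on the de Sitter critical point proposed in
Ref.~\cite{BDV}. The point $\tau=(1+\ii)/2$ is fixed by $\sX$, so $\sX$ must act
on the fluxes that exist there. If $\Gamma_0(2)$ is exact, the massless gauge
fields must then change somewhere along every path from weak coupling to this
point. The argument uses only the action of the duality on the $Q$-symmetric
branch, so it also applies to the extensions proposed in Refs.~\cite{BDV,CMR}.
Theorem~\ref{thm:main} identifies the change under the conditions (C4) and (C5).
It does not cover phases with extra 4-forms or extra $Q$-even 2-forms, nor
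phases in which perturbative RR fields become massive, as conjectured in
Ref.~\cite{BG}.

The action~\eqref{eq:S} suggests a phase diagram. All four 2-forms are massless
in the interior of field space, and a different combination of them is Higgsed
near each image of the weak-coupling cusp. This resembles Cardy's phase diagram
for four-dimensional Abelian gauge theories, where the modular group permutes
phases with different condensates~\cite{Cardy}. Whether the required strings
condense in type 0B string theory is a dynamical question that we have not
answered.

The perturbative spectrum contains a candidate for $\tilde B$. The first excited
level of the chiral NS$^-$ sector is the $\mathbf{36}$ of $\mathrm{SO}(9)$. The
product $\mathbf{36}\otimes\mathbf{36}$ contains $\mathbf{36}$ once, in its
antisymmetric part. The lightest massive closed string level, at mass squared
$2/\alpha'$, thus contains exactly one $Q$-odd 2-form, and like $B$ it is
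antisymmetric in the left- and right-movers. Its identification with $\tilde B$
is a conjecture.

Finally, we have only bounded the duality group. In the phase $n=1$, if
$\Gamma_0(2)$ and the axion shifts are dualities, then the dualities that fix
the 5-forms form a group between $G$ and $\cP$. If this group is larger than
$G$, the charges must be recomputed for it. Deciding this requires more
information about the physics at the cusp $w=0$.

\appendix

\section{Fundamental Domain of the Duality Group}\label{app}

We prove Theorem~\ref{thm:group}. Subgroups of small index in the Picard group
are a classical subject (see, e.g., Ref.~\cite{BFLW}), and we claim no novelty
for $G$ as an abstract group.

We use Poincar\'e's polyhedron theorem~\cite{Maskit} in the following form. Let
$P\subset\bH^3$ be a finite-sided polyhedron of finite volume whose faces are
paired by isometries, each of which maps $P$ to the other side of the image
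face. Suppose that the dihedral angles along each cycle of edges add up to
$2\pi/k$ for an integer $k$, and that the cycle transformation has order $k$.
Suppose also that the cycle transformations at each ideal vertex preserve the
horospheres there. Then $P$ is a fundamental domain for the group generated by
the pairings, and the edge relations give a presentation of this group.

Take
\begin{align}
P=\left\{(w,\tau_2)\ \middle|\ w\in\Sigma,\ \
\left|w-\tfrac12\right|^2+\tau_2^2\geq\tfrac14\right\},
\end{align}
where $\Sigma$ is the square with vertices $0,\lambda,1,\bar\lambda$. These
vertices lie on the circle $|w-\frac12|=\frac12$, so $P$ is an ideal pyramid
with apex $\infty$. We divide its base into two triangles along the geodesic
from $\lambda$ to $\bar\lambda$.

The element $\sU_+$ maps the vertical face over $[0,\bar\lambda]$ to the one
over $[\lambda,1]$. The element $\sU_-$ maps the vertical face over
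$[0,\lambda]$ to the one over $[\bar\lambda,1]$. The map
$\sX:w\mapsto(w-1)/(2w-1)$ fixes $\lambda$ and $\bar\lambda$, exchanges $0$ and
$1$, and sends $\infty$ to $\frac12$. It is the half-turn about the dividing
geodesic, and it pairs the two triangles. There are three cycles of edges.

\begin{enumerate}
\item The four vertical edges have angles $\pi/2$, with sum $2\pi$. They give
$[\sU_+,\sU_-]=1$.

\item The dividing geodesic has angle $\pi$. It gives $\sX^2=1$ in
$G/\{\pm1\}$.

\item Each vertical face lies at Euclidean distance $1/(2\sqrt2)$ from the
center of the sphere of radius $\frac12$, and so meets it at the angle $\pi/4$.
The four resulting edges form the single cycle
\begin{align}
(0,\lambda)\xrightarrow{\ \sX\ }(1,\lambda)
\xrightarrow{\ \sU_+^{-1}\ }(\bar\lambda,0)
\xrightarrow{\ \sX\ }(\bar\lambda,1)
\xrightarrow{\ \sU_-^{-1}\ }(0,\lambda),
\end{align}
with angle sum $\pi$. The cycle transformation is
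\begin{align}
\sW=\sU_-^{-1}\sX\,\sU_+^{-1}\sX
=\begin{pmatrix}\ii&-\lambda\\2&-1\end{pmatrix}
\begin{pmatrix}-\ii&-\bar\lambda\\2&-1\end{pmatrix}
=\begin{pmatrix}-\ii&0\\-2-2\ii&\ii\end{pmatrix}.
\end{align}
It satisfies $\sW^2=-1$, so it has order two on $\bH^3$.
\end{enumerate}

All ideal vertices lie in $\bQ(\ii)\cup\{\infty\}$. If an element of $\cP$ fixes
such a point, its eigenvalues are algebraic integers in $\bQ(\ii)$ with product
one. They have modulus one, so the element preserves the horospheres there.
Poincar\'e's theorem now shows that $P$ is a fundamental domain and that
\begin{align}\label{eq:PG}
G/\{\pm1\}=\left\langle\sU_+,\sU_-,\sX\ \middle|\
[\sU_+,\sU_-]=\sX^2=\sW^2=1\right\rangle .
\end{align}

The relations~\eqref{eq:rel} hold in $G$, since $\sX^2=\sW^2=-1$. The abstract
group that they define is a central extension of~\eqref{eq:PG} by a group of
order at most two. It maps onto $G$, where $\sX^2\neq1$, and so it is isomorphic
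to $G$.

The pairings identify the four vertices $0,\lambda,1,\bar\lambda$ with one
another, and none of them with $\infty$. There are therefore two cusps. The
stabilizer of $\infty$ is generated by $-1$ and the pairings $\sU_\pm$ of the
faces that meet there.

Finally, $P$ is the union of two ideal tetrahedra with dihedral angles
$(\pi/2,\pi/4,\pi/4)$, each of volume $K$. The Picard group has covolume $K/3$
by Humbert's formula~\cite{MR}. Both $G$ and $\cP$ contain $-1$, so
$[\cP:G]=2K/(K/3)=6$. \qed

\end{document}
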